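\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Bord}{{\mathfrak N}}
\newcommand{\zb}{\bar{\zeta}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\cd}{{\bf cd}}
\DeclareMathOperator{\link}{link}

\begin{document}

\title{Realizing Eulerian quasi-graded posets by Whitney stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
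\maketitle

\begin{abstract}
The strata of a compact Whitney stratified space form a poset, ranked by dimension and weighted by the Euler characteristics of the strata and their links. Ehrenborg, Goresky and Readdy proved that this quasi-graded poset is Eulerian, and asked which Eulerian quasi-graded posets occur.

We answer this question in every dimension. A quasi-graded poset is such a face poset if and only if it is Eulerian, its weights are integers, and its intervals of rank one have positive weight. The proof makes a sequence of obstructions in the unoriented bordism ring vanish simultaneously. We also determine when all strata can be chosen connected, provided that no surface is attached more than once to a circle. Without this proviso the connected problem is NP-hard. Realizability by a stratified manifold is undecidable.
\end{abstract}

\section{Introduction}

In this paper we characterize the weighted face posets of compact Whitney stratified spaces.

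A graded poset is {\em Eulerian} when each nontrivial interval has equally many elements of even and of odd rank. The motivating examples are face lattices of polytopes. Bayer and Billera~\cite{BB} found the linear relations among the flag numbers of Eulerian posets, and Bayer and Klapper~\cite{BK} encoded these numbers in the $\cd$-index. The Eulerian condition is far from characterizing the face posets of regular cell complexes, in which every lower open interval must triangulate a sphere; see Bj\"orner~\cite{Bj}.

Ehrenborg, Goresky and Readdy~\cite{EGR} carried this theory over to Whitney stratified spaces. They weight each interval of the poset of strata by the Euler characteristic of a link, and their main theorem says that the resulting {\em quasi-graded poset} satisfies a weighted Eulerian relation. See~\cite{ER} for an application to arrangements and~\cite{Bayer} for a survey. In~\cite[Section~15]{EGR} they note that intervals of rank one must have positive integer weight, and they ask what else is needed for an Eulerian quasi-graded poset to come from a stratified space. To our knowledge this question has remained open. The nearest realization result we know is due to Schick and Vel\'asquez~\cite{SV}. They construct a manifold with corners whose boundary hypersurfaces have a given nerve, without prescribing Euler characteristics.

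Theorem~\ref{theorem_main} turns the main theorem of~\cite{EGR} into an equivalence: {\em every integer-valued Eulerian quasi-graded poset whose rank one intervals have positive weight is the face poset of a compact Whitney stratified space}. In particular, every classical Eulerian poset is such a face poset (Corollary~\ref{corollary_classical}).

The proof assigns a manifold with corners to each interval, by induction on its rank (Section~\ref{section_flow}), and then collapses these manifolds to a stratified space (Section~\ref{section_space}). At each step the smaller intervals determine a closed manifold, which has to bound. The Eulerian relation says that its Euler characteristic is even. From dimension four on this is not enough, and the other Stiefel--Whitney numbers depend on all earlier choices. In Sections~\ref{section_bordism} and~\ref{section_proof} we attach a bordism class to each manifold with corners, in a way that respects products. We keep these classes inside the subring generated by the projective plane, where the Euler characteristic detects bordism.

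As in~\cite{EGR}, strata are allowed to be disconnected. In Section~\ref{section_connected} we require them to be connected. This imposes inequalities in ranks one, two and three, and {\em they suffice as long as no surface is attached more than once to a circle} (Theorem~\ref{theorem_connected}). In general monodromy intervenes and the problem becomes NP-hard (Theorem~\ref{theorem_NP}). In Section~\ref{section_manifolds} we require the space to be a manifold, and show that no algorithmic criterion exists. Some open problems are collected in the last section.

\section{Quasi-graded posets and Whitney stratified sets}

The definitions in this section are from~\cite[Sections~2, 3 and~6]{EGR}. A {\em quasi-graded poset} $(P,\rho,\zb)$ is a finite poset $P$ with a strictly order-preserving function $\rho:P\to{\mathbb N}$ and a weight $\zb(x,y)$ for each pair $x\le y$, where $\zb(x,x)=1$. We always assume that $P$ has a minimum $\hz$ with $\rho(\hz)=0$ and at least one other element. The {\em rank} of the interval $[x,y]$ is $\rho(x,y)=\rho(y)-\rho(x)$. The poset is {\em Eulerian} if
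\begin{equation}
\sum_{x\le z\le y}(-1)^{\rho(x,z)}\cdot\zb(x,z)\cdot\zb(z,y)=0
\qquad\text{for all }x<y.
\label{equation_Eulerian}
\end{equation}

A {\em Whitney stratified space} is a compact subset $W$ of a smooth manifold, partitioned into finitely many non-empty smooth submanifolds, the {\em strata}. The closure of a stratum must be a union of strata, and $X\le Y$ means $X\subseteq\overline Y$. For $X<Y$ the following Whitney conditions must hold. Suppose that $x_i\in X$ and $y_i\in Y$ converge to $x\in X$, that the tangent planes $T_{y_i}Y$ converge to $T$, and that in some chart the lines through $x_i$ and $y_i$ converge to $\ell$. Then $T$ contains $T_xX$ and $\ell$.

The {\em link} at a point of $X$ is the intersection of $W$ with a small sphere in a normal slice to $X$. Its part in the stratum $Y$ is denoted by $\link_Y(X)$. A stratum may be disconnected, provided that the links at any two of its points are related by a stratum-preserving homeomorphism that is smooth on each stratum. The {\em face poset} of $W$ is the poset of strata with $\hz$ adjoined, together with
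$$\rho(X)=\dim(X)+1,\qquad \zb(\hz,X)=\chi(X),\qquad \zb(X,Y)=\chi(\link_Y(X))\quad\text{for }X<Y.$$
Here $\chi$ is the ordinary, homotopy invariant, Euler characteristic. We call $W$ a {\em realization} of its face poset.

\begin{theorem}[{Ehrenborg--Goresky--Readdy~\cite[Theorem~6.10]{EGR}}]
A quasi-graded poset that has a realization is Eulerian.
\label{theorem_EGR}
\end{theorem}

In~\cite{EGR} the space is assumed to be pure dimensional. We do not assume this, since the theorem can be applied to the closure of each stratum. A realization is pure exactly when the maximal elements of $P$ all have the same rank.

We now state the main result.

\begin{theorem}
A quasi-graded poset $(P,\rho,\zb)$ is the face poset of a compact Whitney stratified space if and only if
\begin{enumerate}
\item[(i)] it is Eulerian,
\item[(ii)] $\zb$ is integer-valued, and
\item[(iii)] $\zb(x,y)\ge1$ whenever $x<y$ and $\rho(x,y)=1$.
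\end{enumerate}
In this case the realization can be chosen so that all strata and all links $\link_Y(X)$ of dimension at least three are connected.
\label{theorem_main}
\end{theorem}

Necessity follows from Theorem~\ref{theorem_EGR}, since a zero-dimensional stratum or link is a non-empty finite set. Sufficiency is proved in Sections~\ref{section_flow} through~\ref{section_proof}. We first give two consequences and an example.

\begin{corollary}
Every graded Eulerian poset is the face poset of a Whitney stratified space in which each stratum and each link $\link_Y(X)$ has Euler characteristic $1$.
\label{corollary_classical}
\end{corollary}

\begin{corollary}
Let $P$ and $\rho$ be arbitrary. Assign any even integers to the intervals of odd rank, positive on those of rank one. Then some Whitney stratified space has this poset, these ranks and these weights.
\end{corollary}
\begin{proof}
Use~\eqref{equation_Eulerian} to define the weights in even rank. The result is Eulerian by~\cite[Proposition~3.2]{EGR}. By induction each new weight is half a signed sum of products of two even integers, and hence is even.
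\end{proof}

\begin{example}
The $5$-dimensional ball has face poset $\hz<x<y$ with ranks $0,5,6$, where $\zb(\hz,x)=2$ and the other weights are $1$. The manifold $\RP^4\sqcup(\RP^2\times\RP^2)$ has the right dimension and Euler characteristic to be the stratum $x$. However, it does not bound, so no stratum $y$ can be added. Thus a realization of the lower part of a poset need not extend.
\end{example}

\section{Flow systems and their collars}
\label{section_flow}

For $n\ge1$ let
$$E_n=\{(u_1,t_1,u_2,\ldots,t_{n-1},u_n)\in\R^{2n-1}\;:\;t_1,\ldots,t_{n-1}\ge0\},$$
so that $E_{i+j}=E_i\times[0,\infty)\times E_j$. Let $\tau$ be the function $t_1t_2\cdots t_{n-1}$ on $E_n$, with $\tau=1$ on $E_1$. For $M\subseteq E_n$ write $M^\circ=M\cap\{\tau>0\}$.

\begin{definition}
A {\em flow system} of height $h$ on $(P,\rho)$ assigns a non-empty compact set $M_{xy}\subseteq E_n$ to each pair $x<y$ with $n=\rho(x,y)\le h$, such that the following conditions hold.
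\begin{enumerate}
\item[(F1)] The set $M_{xy}^\circ$ is a smooth submanifold of dimension $n-1$ without boundary.
\item[(F2)] There is an $\epsilon>0$ such that for all these pairs and all $1\le i<n$,
$$M_{xy}\cap\{t_i<\epsilon\}=\bigcup_{x<z<y,\ \rho(x,z)=i}M_{xz}\times[0,\epsilon)\times M_{zy}.$$
\item[(F3)] Different pairs with the same $n$ have disjoint sets.
\end{enumerate}
The system is {\em complete} if $h$ is the largest rank in $P$.
\end{definition}

This is a flow category in the sense of Cohen, Jones and Segal~\cite{CJS}, with a neat embedding as in~\cite{Laures,LS}. Building such objects by induction, with obstructions in bordism groups, is a familiar method in Floer theory; see~\cite{Cohen,PS}.

The constant $\epsilon$ may always be decreased. By induction, (F1)--(F3) show that $M_{xy}$ is a smooth manifold with corners whose interior is $M^\circ_{xy}$. In particular, it is a compact topological manifold with boundary, and it is homotopy equivalent to its interior.

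Now fix a flow system of height $n-1\ge1$ and a number $0<\eta<\epsilon^{n-1}$. For $\rho(x,y)=n$ define
$$K_{xy}=\bigcup_{x<z<y}M_{xz}\times[0,\epsilon)\times M_{zy},\qquad
K'_{xy}=K_{xy}\cap\{\tau\le\eta\},\qquad
N_{xy}=K_{xy}\cap\{\tau=\eta\}.$$
These sets may be empty. We drop the subscripts when the pair is fixed.

\begin{lemma}
The sets $K_{xy}$ are disjoint, and each satisfies the equation in (F2) in place of $M_{xy}$. Each $K$ is a manifold with corners with boundary $\partial K=K\cap\{\tau=0\}$. The set $N$ is a closed smooth manifold of dimension $n-2$, and $K'$ is homeomorphic to $\partial K\times[0,1]$ with ends $\partial K$ and $N$. Moreover,
\begin{equation}
\chi(N)=-\sum_{x<z<y}(-1)^{\rho(x,z)}\cdot\chi(M_{xz})\cdot\chi(M_{zy}).
\label{equation_chi}
\end{equation}
\label{lemma_collar}
\end{lemma}
\begin{proof}
Suppose that a point of $M_{xw}\times[0,\epsilon)\times M_{wy}$ has $t_i<\epsilon$, where $i<\rho(x,w)$. Applying (F2) twice, we find $z$ with $\rho(x,z)=i$ such that the point lies in
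$$M_{xz}\times[0,\epsilon)\times M_{zw}\times[0,\epsilon)\times M_{wy}\subseteq M_{xz}\times[0,\epsilon)\times M_{zy}.$$
The case $i>\rho(x,w)$ is symmetric. This proves the equation in (F2) for $K$. Since the open sets $\{t_i<\epsilon\}$ cover $K$, this equation and (F3) give the disjointness and the manifold structure. The equation also shows that a coordinate $t_i<\epsilon$ can be moved freely in $[0,\epsilon)$ without leaving $K$.

For $p\in\partial K$ and $0<\lambda\le1$, obtain $p_\lambda$ from $p$ by replacing each coordinate $t_i<\epsilon$ with $\epsilon-\lambda\cdot(\epsilon-t_i)$. This defines a homeomorphism $\partial K\times(0,1]\to K$, whose inverse is found from $\lambda=1-\min_i t_i/\epsilon$. As $\lambda$ decreases, $\tau(p_\lambda)$ increases from $0$ to a limit of at least $\epsilon^{n-1}$, with non-zero derivative for $\lambda<1$. Hence $\eta$ is a regular value of $\tau$ on $K^\circ$, and it is attained exactly once on each segment, at a point depending continuously on $p$. The claims about $N$ and $K'$ follow.

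Finally, sort the points of $\partial K$ by their first vanishing coordinate $t_i$. This partitions $\partial K$ into the locally closed sets $M^\circ_{xz}\times\{0\}\times M_{zy}$. The Euler characteristic with compact support is additive and multiplicative. By Poincar\'e duality its value on $M_{xz}^\circ$ is $(-1)^{\rho(x,z)-1}\cdot\chi(M_{xz})$. This gives~\eqref{equation_chi}.
\end{proof}

A {\em filling} of $N$ is a non-empty compact smooth manifold of dimension $n-1$ with boundary $N$.

\begin{lemma}
Suppose that a filling $F_{xy}$ of $N_{xy}$ is given for each pair with $\rho(x,y)=n$. Then the fillings can be embedded in $\{\tau\ge\eta\}$ so that the sets $M_{xy}=K'_{xy}\cup_{N_{xy}}F_{xy}$ extend the flow system to height $n$. The space $M_{xy}$ is homeomorphic to $F_{xy}$.
\label{lemma_extend}
\end{lemma}
\begin{proof}
Identify a collar of $F_{xy}$ with $K_{xy}\cap\{\eta\le\tau\le\eta+\delta\}$ for a small $\delta$. The subset $\{\tau>\eta\}$ of $E_n$ is convex and open in $\R^{2n-1}$. Hence the inclusion of a smaller collar extends to a smooth map that sends $F_{xy}-N_{xy}$ into this subset. Since $2n-1>2\cdot(n-1)$, a general perturbation away from the boundary embeds the disjoint union of all the fillings. This gives (F1) and (F3).

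By compactness of the fillings and boundedness of the sets $K$, there is an $\epsilon'>0$ such that all $t_i\ge\epsilon'$ on the fillings and $K\cap\{t_i<\epsilon'\}\subseteq K'$. Thus (F2) holds for $\min(\epsilon,\epsilon')$. The last claim holds because $K'$ is a collar.
\end{proof}

\section{The stratified space of a flow system}
\label{section_space}

The passage between stratified spaces and manifolds with corners is classical; see~\cite{ALMP,Verona}. For a flow system it is given by a polynomial map, and the Whitney conditions can be checked directly.

\begin{proposition}
Given a complete flow system on $(P,\rho)$, there is a Whitney stratified space with strata $S_y$, for $y>\hz$, ordered as in $P$, such that $S_y$ is diffeomorphic to $M^\circ_{\hz y}$ and $\link_{S_y}(S_z)$ is diffeomorphic to $M^\circ_{zy}$.
\label{proposition_space}
\end{proposition}
\begin{proof}
We work in the space of sequences of vectors in $\R^2$, and let $s_j$ denote the first coordinate of the $j$th vector. Only finitely many vectors are involved. Define $\Phi$ on each $E_n$ by
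$$\Phi(u_1,t_1,\ldots,u_n)=\big((1,u_1),\;t_1\cdot(1,u_2),\;\ldots,\;t_1\cdots t_{n-1}\cdot(1,u_n),\;0,\;0,\ldots\big).$$
This map is a smooth embedding on $E_n^\circ$. If we split a sequence after its $k$th vector, then for $p\in E_k$ we have
\begin{equation}
\Phi(p,t,q)=\big(\Phi(p),\;\tau(p)\cdot t\cdot\Phi(q)\big),
\label{equation_Phi}
\end{equation}
and $s_k=\tau(p)$ at this point.

Let $S_{xy}=\Phi(M^\circ_{xy})$ and $W_x=\bigcup_{y>x}S_{xy}$. For fixed $x$ the submanifolds $S_{xy}$ are disjoint by (F3). Applying~\eqref{equation_Phi} at the first vanishing coordinate $t_k$ gives
$$\overline{S_{xy}}=\Phi(M_{xy})=\bigcup_{x<z\le y}S_{xz},$$
where we use that each $M_{zy}$ is non-empty. Thus $W_x$ is a compact subset of the hyperplane $s_1=1$, and its pieces are ordered as in $P$. We take $W=W_{\hz}$ and $S_y=S_{\hz y}$.

Let $\rho(z)=k\ge1$. On the open set where $s_1,\ldots,s_k>0$, change coordinates by dividing all vectors after the $k$th by $s_k$. At a point of $S_y$ with $\rho(y)>k$ we have $s_{k+1}/s_k=t_k$. Hence by (F2) and~\eqref{equation_Phi}, the part of $W$ in this open set with $s_{k+1}<\epsilon\cdot s_k$ becomes
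$$\bigsqcup_{\rho(z')=k}S_{z'}\times\big(\{0\}\cup(0,\epsilon)\cdot W_{z'}\big).$$
The terms are relatively closed, so near $S_z$ only the term $z'=z$ is present. In that term the stratum $S_y$ is $S_z\times(0,\epsilon)\cdot S_{zy}$.

The tangent plane to $S_y$ at $(v,t\cdot w)$ contains $T_vS_z\oplus\R w$. The secant vector from a point $(v',0)$ of $S_z$ is $(v-v',t\cdot w)$. Its distance from the tangent plane is $o(|v-v'|)$ as $v$ and $v'$ tend to a common point of $S_z$. This proves both Whitney conditions. Finally, radial projection identifies the link at every point of $S_z$ with $W_z$, smoothly on each stratum.
\end{proof}

\section{Bordism and chains on Grassmannians}
\label{section_bordism}

From now on chains and homology have coefficients in $\F$. Let $G_n$ be the Grassmannian of $n$-planes in $(\R^\infty)^n$. Direct sum makes $G=\bigsqcup_{n\ge0}G_n$ a strictly associative monoid. The Eilenberg--Zilber shuffle product $\times$ of normalized singular chains is natural, associative and symmetric. Hence $\cC=C_*(G)$ is a differential graded algebra.

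We use two classical results.
\begin{enumerate}
\item[(T1)] We have $H_*(G)=\F[\beta_0,\beta_1,\ldots]$, where $\beta_i$ is the class of $\RP^i\subseteq G_1$. Setting $\beta_0=1$ gives the stabilization map to $H_*(BO)=\F[\beta_1,\beta_2,\ldots]$. See~\cite[Chapter~16]{Switzer}.
\item[(T2)] The unoriented bordism ring $\Bord_*$ is a polynomial ring over $\F$ with one generator $\xi_i$ in each positive degree $i$ not of the form $2^k-1$, and $\xi_2=[\RP^2]$. Pushing the fundamental class forward along the classifying map of the stable tangent bundle defines a ring map $\Bord_*\to H_*(BO)$. It sends $\xi_i$ to $\beta_i$ plus decomposable elements. See~\cite{Thom} and~\cite[Chapter~VI]{Stong}.
\end{enumerate}
It follows that the images of the $\xi_i$, together with the $\beta_{2^k-1}$ for $k\ge1$, freely generate $H_*(BO)$. Sending the latter to zero gives a graded ring map $\pi:H_*(G)\to\Bord_*$ such that
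\begin{equation}
\pi(g_*[X])=[X]
\label{equation_pi}
\end{equation}
whenever $X$ is a closed smooth manifold and $g:X\to G_n$ classifies a bundle stably isomorphic to $TX$. On the left $[X]$ is the fundamental class, and on the right it is the bordism class.

We need a version of $\pi$ that applies to chains and is still multiplicative. It comes from the formality of $\cC$. The principle that polynomial homology and enough homotopy commutativity imply formality is well known; compare Munkholm~\cite{Munkholm}. We prove the case we need.

\begin{lemma}
There are chains $c_I\in\cC$ of degree $|I|-1+\sum_{i\in I}i$, indexed by the finite non-empty sets $I$ of non-negative integers, such that $c_{\{i\}}$ represents $\beta_i$ and
$$\partial c_I=\sum_{(J,J')}c_J\cdot c_{J'}.$$
The sum is over the ordered partitions of $I$ into two non-empty blocks.
\label{lemma_chains}
\end{lemma}
\begin{proof}
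Let $\cL_I$ be the contractible space of linear isometric embeddings $\bigoplus_{i\in I}\R^{i+1}\to(\R^\infty)^{|I|}$. Direct sum gives associative products $\cL_J\times\cL_{J'}\to\cL_{J\sqcup J'}$. Let $\ell_{\{i\}}$ be the standard inclusion, viewed as a $0$-chain. Choose inductively $\ell_I\in C_{|I|-1}(\cL_I)$ with $\partial\ell_I=\sum\ell_J\cdot\ell_{J'}$. This is possible because the right-hand side is a reduced cycle. Indeed, for $|I|=2$ it is a sum of two points, and for $|I|>2$ each triple product occurs twice in its boundary.

Fix a fundamental cycle of each $\RP^i$, and let $p_I$ be their shuffle product on $\prod_{i\in I}\RP^i$. After reordering the factors we have $p_I=p_J\times p_{J'}$. Let $c_I$ be the image of $\ell_I\times p_I$ under the map
$$\cL_I\times\prod_{i\in I}\RP^i\longrightarrow G_{|I|},\qquad
\big(\lambda,(l_i)_{i\in I}\big)\longmapsto\lambda\Big(\bigoplus_{i\in I}l_i\Big).$$
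These maps commute with the products. Hence $(\ell_J\cdot\ell_{J'})\times p_I$ is sent to $c_J\cdot c_{J'}$.
\end{proof}

\begin{proposition}
There are a differential graded algebra $\cA$, a map of differential graded algebras $\phi:\cA\to\cC$, and a graded algebra map $r:\cA\to\Bord_*$ with the following properties.
\begin{enumerate}
\item[(a)] If $b\in\cA_{d-1}$ is a cycle and $c\in\cC_d$ satisfies $\partial c=\phi(b)$, then there is $a\in\cA_d$ with $\phi(a)=c$ and $\partial a=b$.
\item[(b)] If $a\in\cA$ is a cycle, then $r(a)=\pi([\phi(a)])$.
\end{enumerate}
\label{proposition_model}
\end{proposition}
\begin{proof}
Let $\cA'$ be the free associative algebra on symbols $\alpha_I$ of the same degrees as the $c_I$, with $\partial\alpha_I=\sum\alpha_J\cdot\alpha_{J'}$. This is the cobar construction of an exterior coalgebra. By Koszul duality~\cite{Priddy} its homology is the polynomial ring on the classes of the $\alpha_{\{i\}}$. By Lemma~\ref{lemma_chains} and (T1), the map $\phi(\alpha_I)=c_I$ is a quasi-isomorphism.

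Define an algebra map $\psi:\cA'\to H_*(G)$ by $\psi(\alpha_{\{i\}})=\beta_i$ and $\psi(\alpha_I)=0$ for $|I|\ge2$. It vanishes on boundaries, since the $\beta_i$ commute. The maps $\phi$ and $\psi$ agree on the generators of the homology. Hence $\psi(a)=[\phi(a)]$ for every cycle $a$.

To make $\phi$ surjective, freely adjoin to $\cA'$ two generators $\omega_c$ and $\partial\omega_c$ for each homogeneous chain $c$, where $\omega_c$ has the degree of $c$. We allow negative degrees. Call the result $\cA$. Let $\phi$ send these generators to $c$ and $\partial c$, and let $\psi$ send them to zero. The span $V$ of the new generators is acyclic, and as a complex $\cA=\bigoplus_{k\ge0}\cA'\otimes(V\otimes\cA')^{\otimes k}$. By the K\"unneth formula the inclusion $\cA'\to\cA$ is a quasi-isomorphism. Therefore (b) holds for $r=\pi\circ\psi$.

Now $\phi$ is a surjective quasi-isomorphism, so its kernel is acyclic. For (a), choose $a'$ with $\phi(a')=c$. Then $\partial a'+b$ is a cycle in the kernel, so it equals $\partial a''$ for some $a''$ in the kernel. Take $a=a'+a''$.
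\end{proof}

\section{The main construction}
\label{section_proof}

Let $(P,\rho,\zb)$ satisfy conditions (i)--(iii) of Theorem~\ref{theorem_main}. An $(n-1)$-dimensional manifold with corners $M\subseteq E_n$ has a Gauss map
$$\gamma:M\longrightarrow G_n,\qquad\gamma(p)=T_pM\oplus\R\subseteq\R^{2n-1}\oplus\R=(\R^2)^n\subseteq(\R^\infty)^n.$$
On the products occurring in (F2) it satisfies
\begin{equation}
\gamma(p,t,q)=\gamma(p)\cdot\gamma(q).
\label{equation_Gauss}
\end{equation}

\begin{definition}
A flow system is {\em admissible} if it is equipped with chains $m_{xy}$ representing the fundamental classes of $(M_{xy},\partial M_{xy})$, and with elements $a_{xy}\in\cA$ of degree $\rho(x,y)-1$, such that
\begin{gather}
\partial m_{xy}=\sum_{x<z<y}m_{xz}\times m_{zy},\qquad
\partial a_{xy}=\sum_{x<z<y}a_{xz}\cdot a_{zy},\qquad
\phi(a_{xy})=\gamma_*(m_{xy}),
\label{equation_marking}\\
\chi(M_{xy})=\zb(x,y),\qquad r(a_{xy})\in\F[\xi_2].
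\label{equation_admissible}
\end{gather}
Here $m_{xz}\times m_{zy}$ is placed on the face $M_{xz}\times\{0\}\times M_{zy}$.
\end{definition}

Systems of chains satisfying the first equation in~\eqref{equation_marking} appear in the work of Barraud and Cornea~\cite{BC}.

Fix an admissible system of height $n-1\ge1$ and a pair with $\rho(x,y)=n$. Let $K$, $K'$ and $N$ be as in Section~\ref{section_flow}, and set
$$s=\sum_{x<z<y}m_{xz}\times m_{zy},\qquad b=\sum_{x<z<y}a_{xz}\cdot a_{zy}.$$
Both are cycles, since each triple product occurs twice in their boundaries. By~\eqref{equation_Gauss} we have $\phi(b)=\gamma_*(s)$. A point of $M^\circ_{xz}\times\{0\}\times M^\circ_{zy}$ lies on only one face of $K$, so $s$ generates the local homology of $\partial K$ there. Such points are dense in $\partial K$. Hence $s$ is a fundamental cycle of $\partial K$.

\begin{lemma}
The manifold $N$ bounds, and $\chi(N)=(1+(-1)^n)\cdot\zb(x,y)$.
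\label{lemma_bounds}
\end{lemma}
\begin{proof}
The formula follows from~\eqref{equation_chi} and~\eqref{equation_Eulerian}. In particular, $\chi(N)$ is even.

In the collar $K'$ the cycle $s$ is homologous to a fundamental cycle of $N$, and the restriction of $\gamma$ to $N$ classifies $TN\oplus\R^2$. By~\eqref{equation_pi} and Proposition~\ref{proposition_model}(b), the bordism class of $N$ is
$$[N]=r(b)=\sum_{x<z<y}r(a_{xz})\cdot r(a_{zy})\in\F[\xi_2].$$
Thus $N$ either bounds or is bordant to a power $(\RP^2)^k$ with $k\ge0$. The latter has odd Euler characteristic, and the parity of $\chi$ is a bordism invariant.
\end{proof}

Let $F$ be a filling of $N$, embedded as in Lemma~\ref{lemma_extend}. Since $s$ is a fundamental cycle of the boundary of $K'\cup F$, this manifold has a fundamental chain $m$ with $\partial m=s$. Proposition~\ref{proposition_model}(a) gives $a\in\cA$ with $\phi(a)=\gamma_*(m)$ and $\partial a=b$. Hence~\eqref{equation_marking} can be satisfied for every filling. The next lemma describes how $r(a)$ depends on the choices.

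\begin{lemma}
If $(F_1,m_1,a_1)$ and $(F_2,m_2,a_2)$ are two such choices, then
$$r(a_1)+r(a_2)=[F_1\cup_NF_2].$$
\label{lemma_difference}
\end{lemma}
\begin{proof}
Let $X=F_1\cup_NF_2$, and let $Y$ be the abstract union of $K'$, $F_1$ and $F_2$ along $N$. The two Gauss maps agree on $K'$, so they define a map $\gamma:Y\to G_n$. The map from $H_{n-1}(Y)$ to $H_{n-1}(Y,N\cup\partial K)$ is injective, since $N\cup\partial K$ has dimension $n-2$. Its target is the direct sum of the relative groups of the three pieces. In this sum the two contributions of $K'$ to the cycle $m_1+m_2$ cancel. Hence $m_1+m_2$ represents the fundamental class of $X$.

The bundle on $X$ classified by $\gamma$ consists of $TF_1\oplus\R$ and $TF_2\oplus\R$, glued by the identity of $TN\oplus\R\nu\oplus\R$, where $\nu$ is the inward normal. The bundle $TX\oplus\R$ consists of the same pieces glued by ${\rm diag}(1,-1,1)$. Changing the sign of the trivial summand over $F_2$ turns this into ${\rm diag}(1,-1,-1)$, which is homotopic to the identity through rotations. The two bundles are therefore isomorphic. Now apply~\eqref{equation_pi} and Proposition~\ref{proposition_model}(b) to the cycle $a_1+a_2$.
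\end{proof}

The double of a manifold bounds. Hence $r(a)$ depends only on the filling, and we denote it by $r(F)$. The lemma also shows that $r(F\sqcup X)=r(F)+[X]$ for a closed manifold $X$, and that joining two components of $F$ by an interior connected sum does not change $r(F)$.

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
We construct admissible flow systems by induction on the height $n$. For $n=1$, use (ii) and (iii) to choose disjoint sets $M_{xy}\subseteq\R$ with $\zb(x,y)$ points. Let $m_{xy}$ be the sum of these points, and obtain $a_{xy}$ from Proposition~\ref{proposition_model}(a) with $b=0$. Then $r(a_{xy})\in\Bord_0=\F$.

Let $n\ge2$. By Lemma~\ref{lemma_extend} it suffices to find, for each pair with $\rho(x,y)=n$, a filling $F$ with $\chi(F)=\zb(x,y)$ and $r(F)\in\F[\xi_2]$. Some filling exists by Lemma~\ref{lemma_bounds}. When $n$ is even the filling has odd dimension, so $\chi(F)=\chi(N)/2=\zb(x,y)$ holds automatically.

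For $n\le3$ the condition on $r(F)$ is also automatic, since $\Bord_1=0$ and $\Bord_2$ is spanned by $\xi_2$. This settles $n=2$. For $n=3$ we correct the Euler characteristic by adding closed surfaces with $\chi=\pm1$ as new components.

For $n\ge4$, add to $F$ a closed manifold in the class $r(F)$, and join all components by connected sums. Now $F$ is connected and $r(F)=0$, which settles the case of even $n$. Let $n=2k+1$ with $k\ge2$. A connected sum with $(\RP^2)^k$ lowers $\chi(F)$ by $1$ and adds $\xi_2^k$ to $r(F)$. A connected sum with $\Sph^2\times\Sph^{2k-2}$ raises $\chi(F)$ by $2$ and does not change $r(F)$. These two operations reach any prescribed Euler characteristic, while $F$ stays connected and $r(F)$ stays in $\F[\xi_2]$.

We obtain a complete flow system with $\chi(M_{xy})=\zb(x,y)$ whose members of dimension at least three are connected. Proposition~\ref{proposition_space} gives the realization.
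\end{proof}

\section{Connected strata}
\label{section_connected}

Let $P$ satisfy the conditions of Theorem~\ref{theorem_main}. Call an element $e$ of rank $2$ a {\em circle} if $\zb(\hz,e)=0$. By~\eqref{equation_Eulerian} this means that no element of rank $1$ lies below $e$. For an element $f$ of rank $3$, let $\kappa(f)$ be the number of connected components of the open interval $(\hz,f)$, and let
$$\delta(f)=\sum_{e<f,\ e\text{ a circle}}(\zb(e,f)-1).$$

\begin{theorem}
Let $P$ satisfy conditions (i)--(iii) of Theorem~\ref{theorem_main}. It has a realization in which all strata of dimension other than two are connected if and only if $\zb(\hz,x)\le1$ for all $x$ of rank $1$ or $2$. Assume that this holds. For a realization in which all strata are connected,
\begin{enumerate}
\item[(a)] it is necessary that $\zb(\hz,f)\le2-\kappa(f)$ for all $f$ of rank $3$, and
\item[(b)] it is sufficient that $\zb(\hz,f)\le2-\kappa(f)-\delta(f)$ for all $f$ of rank $3$.
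\end{enumerate}
In particular, (a) is necessary and sufficient when $\zb(e,f)=1$ for every circle $e$ and every $f>e$ of rank $3$.
\label{theorem_connected}
\end{theorem}
\begin{proof}
A connected manifold of dimension at most one has $\chi\le1$. For the converse, observe that in the proof of Theorem~\ref{theorem_main} any filling with the correct Euler characteristic may be used when $n\le3$. Under the stated inequality $M_{\hz v}$ is a point for $\rho(v)=1$, and $M_{\hz e}$ can be taken to be one arc or one circle for $\rho(e)=2$. This proves the first claim.

A connected two-dimensional stratum $f$ is homeomorphic to the interior of a compact surface~\cite[Section~8]{EGR}. If it has $k$ ends, then $\chi(f)\le2-k$. The limit set of each end is connected, and these sets cover $\overline f-f$. Since $\overline f-f$ has at least $\kappa(f)$ components, (a) follows.

For (b), fix $f$ and form a graph whose vertices are the elements $v<f$ of rank $1$. Its edges are the components of $M_{\hz e}\times M_{ef}$, where $e<f$ has rank $2$ and is not a circle. The half-edges at $v$ are the points of $\partial K_{vf}$, so $v$ has even degree $2\cdot\zb(v,f)$. Choose an Euler circuit in each component that has an edge. These circuits pair the half-edges at each vertex $v$. Let $M_{vf}$ consist of arcs joining the pairs, or of one circle if $v$ is isolated. The choices for different $f$ are independent.

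Now $\partial K_{\hz f}$ has one component for each component of the graph, and $\zb(e,f)$ components for each circle $e<f$. The total is $k=\kappa(f)+\delta(f)$. Connected surfaces with $k$ boundary circles attain every Euler characteristic that is at most $2-k$. Hence $N_{\hz f}$ has a suitable connected filling.
\end{proof}

For instance, a graded Eulerian poset with all weights $1$ has a realization with connected strata if and only if $(\hz,f)$ is connected for every $f$ of rank $3$.

The gap between (a) and (b) comes from monodromy. The boundary of a tube around a circle stratum $e$ is the mapping torus of a stratum-preserving homeomorphism $\sigma_e$ of the link~\cite[Section~8]{EGR}. This has two consequences.
\begin{enumerate}
\item[(M1)] Let $f$ be a connected two-dimensional stratum with only circles below it. Its ends correspond to the cycles of the permutations $\sigma_e$ on the finite sets $\link_f(e)$. Hence there are at most $2-\chi(f)$ such cycles in total.
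\item[(M2)] Let $g>e$ be a three-dimensional stratum with $\zb(f,g)=1$ whenever $e<f<g$. Then the arcs of $\link_g(e)$ form a $\sigma_e$-invariant perfect matching of $\bigcup_{e<f<g}\link_f(e)$. In particular, $\sigma_e$ cannot have exactly one fixed point in this set.
\end{enumerate}

\begin{example}
Take $\hz<e<p,q<g$ with ranks $0,2,3,3,4$. Let $\zb(\hz,e)=0$, $\zb(e,q)=3$ and $\zb(e,g)=2$, and let all other weights be $1$. This poset is Eulerian and satisfies (a). If its strata were connected, then by (M1) the map $\sigma_e$ would fix the point $\link_p(e)$ and act on $\link_q(e)$ as a $3$-cycle. This contradicts (M2).
\end{example}

The next result shows that no polynomial time criterion closes the gap, unless ${\rm P}={\rm NP}$.

\begin{theorem}
It is NP-hard to decide whether a quasi-graded poset has a realization with connected strata. This holds already for posets that satisfy (i)--(iii), have all maximal elements of rank $4$, and have weights of absolute value at most $8$.
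\label{theorem_NP}
\end{theorem}
\begin{proof}
We reduce from $3$-SAT. We may assume that each clause has three distinct variables and that each variable occurs with both signs. A {\em conflict} is a triple $j=(v,C,C')$ in which the variable $v$ occurs positively in the clause $C$ and negatively in $C'$. The poset has the following elements besides $\hz$. Its order is generated by the pairs whose weights are listed.
\begin{itemize}
\item For each variable $v$, there are a circle $e_v$ and two elements $p_v,q_v$ of rank $3$, with $\zb(\hz,e_v)=0$, $\zb(\hz,p_v)=\zb(\hz,q_v)=\zb(e_v,p_v)=1$ and $\zb(e_v,q_v)=3$.
\item For each clause $C$, there is an element $f_C$ of rank $3$, with $\zb(\hz,f_C)=-3$ and $\zb(e_v,f_C)=4$ for each variable $v$ of $C$.
\item For each conflict $j=(v,C,C')$, there is an element $h_j$ of rank $3$ with $\zb(\hz,h_j)=-6$. For a variable $w\ne v$ we set $\zb(e_w,h_j)=4$ if $w$ occurs in one of $C,C'$, and $\zb(e_w,h_j)=8$ if it occurs in both.
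\item For each conflict $j=(v,C,C')$, there is an element $g_j$ of rank $4$ with $\zb(f,g_j)=1$ for $f=p_v,q_v,f_C,f_{C'},h_j$.
\end{itemize}
The remaining weights are $\zb(e_v,g_j)=6$, $\zb(e_w,g_j)=\zb(e_w,h_j)$ for $w\ne v$, and $\zb(\hz,g_j)=-5$. Substitution shows that~\eqref{equation_Eulerian} holds.

Suppose that there is a realization with connected strata. By (M1) there are at most five cycles for $f_C$. Hence the monodromy is a $4$-cycle on $\link_{f_C}(e_v)$ for some variable $v$ of $C$. Select the corresponding literal of $C$. If both literals of a conflict $j=(v,C,C')$ were selected, the permutation in (M2) for $e_v<g_j$ would have cycle type $(1,3,4,4)$, which is impossible. Thus the selected literals extend to a satisfying assignment.

Conversely, take a satisfying assignment. For each $f>e_v$ of rank $3$ take $\zb(e_v,f)$ points, and permute them as follows. For $p_v$ and $q_v$ use a single cycle. For $f_C$ use a $4$-cycle if the literal of $v$ in $C$ is true, and cycle type $(1,3)$ otherwise. For $h_j$ use a copy of the permutations that the two clauses of $j$ have at this variable.

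For each conflict $j=(v,C,C')$, an invariant matching as in (M2) now exists at each circle below $g_j$. At $e_v$ the cycle type is $(1,1,3,3,4)$. Match equal cycles with each other, and match opposite points of the $4$-cycle. At $e_w$ with $w\ne v$, match each point with its copy. For each variable we obtain a graph with an automorphism, whose edges are colored by conflicts. Let $B_v$ be its mapping torus, which fibers over a circle $e_v$.

For each $f$ of rank $3$, the points belonging to $f$ sweep out at most $2-\zb(\hz,f)$ circles. Choose a connected surface $F_f$ of Euler characteristic $\zb(\hz,f)$ bounded by these circles. The edges of color $j$ sweep out annuli and M\"obius bands. Together with the five surfaces $F_f$ for $f<g_j$, these bands form a closed surface of Euler characteristic $-10$. This surface bounds a connected $3$-manifold $Q_j$, in which we introduce corners along the circles $\partial F_f$. Glue the $Q_j$ along their common faces $F_f$, and collapse each $B_v$ onto $e_v$.

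Choose collars of the faces of each $Q_j$ that commute at the corners, extend fixed collars of $\partial F_f$ in $F_f$, and run along the edges within the bands. The collar coordinates and projections, followed by $B_v\to e_v$ in the case of the bands, are Thom--Mather control data. By Natsume~\cite{Natsume} and Teufel~\cite{Teufel}, a compact stratified set with control data is isomorphic to a Whitney stratified subset of Euclidean space. The strata are connected, and the face poset is the given one.
\end{proof}

\section{Stratified manifolds}
\label{section_manifolds}

The spaces in Theorem~\ref{theorem_main} are singular in general. We now show that the theorem has no effective analogue for manifolds. The face poset of a simplicial complex is understood to have all weights equal to $1$.

\begin{lemma}
Let $\Delta$ triangulate a closed connected $d$-manifold. If its face poset has a simply connected realization $L$, then $\Delta$ is simply connected.
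\label{lemma_degree}
\end{lemma}
\begin{proof}
By Goresky~\cite{Goresky} we can triangulate $L$ so that each stratum $X_\sigma$ is a union of open simplices. Send the barycenter of each open simplex in $X_\sigma$ to the barycenter of $\sigma$. This defines a simplicial map $g$ between the barycentric subdivisions, with $g(\overline{X_\sigma})\subseteq\sigma$.

For a component $X$ of $X_\sigma$ let $[X]$ be the sum of its top-dimensional simplices. Let $\sigma'$ be a facet of $\sigma$. Since $\zb(\sigma',\sigma)=1$, each component $X'$ of $X_{\sigma'}$ lies in the closure of exactly one component of $X_\sigma$, which has a single sheet along it. Hence $\partial[X]$ is the sum of the chains $[X']$ over the codimension one components $X'$ in $\overline X$. It follows that $g_*[X]=\deg(X)\cdot\sigma$ for some $\deg(X)\in\F$. Moreover, for any fixed facet $\sigma'$, the number $\deg(X)$ is the sum of $\deg(X')$ over the components of $X_{\sigma'}$ in $\overline X$. The stratum of a vertex is one point. By induction, exactly one component of each stratum has degree $1$.

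The sum of the chains $[X]$ of dimension $d$ is a cycle, since each $(d-1)$-simplex of $\Delta$ lies in two $d$-simplices. Lift $g$ to the universal cover of $\Delta$. Each component of $X_\sigma$ maps into a single lift of $\sigma$. Thus the image of our cycle contains exactly one lift of each $d$-simplex. A non-zero $d$-cycle in a connected $d$-manifold contains every $d$-simplex, so the cover has one sheet.
\end{proof}

\begin{theorem}
Fix $n\ge6$. No algorithm decides whether a quasi-graded poset has a realization homeomorphic to a closed $n$-manifold. The same holds for realizations homeomorphic to $\Sph^n$.
\label{theorem_undecidable}
\end{theorem}
\begin{proof}
We use Novikov's theorem; see~\cite[Section~10]{VKF} and~\cite{CL}. It provides a computable sequence of triangulated homology spheres of dimension $n-1$ for which simple connectivity is undecidable, and whose simply connected members are spheres. For a member $\Delta$, let $P$ be the face poset of the suspension of $\Delta$.

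If $\Delta$ is simply connected, the open simplices of a linear embedding of the suspension give a realization of $P$ homeomorphic to $\Sph^n$. Conversely, suppose that a closed manifold realizes $P$. The link $L$ of a pole realizes the face poset of $\Delta$; see~\cite[Section~9]{EGR}. The inclusion of a small punctured conical neighborhood of the pole into a larger one is a homotopy equivalence, and it factors through a punctured $n$-ball. Hence $L$ is simply connected. By Lemma~\ref{lemma_degree}, so is $\Delta$.
\end{proof}

\section{Concluding remarks}

For connected strata we have no criterion in the range between (a) and (b) of Theorem~\ref{theorem_connected}, only the hardness result. In higher dimensions the monodromy around a circle acts on links of large dimension, and one expects bordism of diffeomorphisms to enter. Is the problem decidable in every dimension?

Non-orientable strata cannot be avoided in Theorem~\ref{theorem_main}, as the poset $\hz<x$ with $\rho(x)=3$ and $\zb(\hz,x)=1$ shows. Which posets have a realization with orientable strata?

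Finally, Theorem~\ref{theorem_undecidable} leaves the low dimensions open. Is there an effective description of the face posets of Whitney stratified $3$-spheres?

\end{document}
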